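\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\oK}{\overline K}
\newcommand{\opsi}{\boldsymbol\psi}
\newcommand{\hqed}{\hfill\qed}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PPic}{PPic}
\DeclareMathOperator{\Hom}{Hom}
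\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\title{On Primitive Classes and Class Invariant Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the torsors of any finite, flat, commutative group scheme over a Dedekind domain are classified by the primitive elements of a relative algebraic $K$-group. Waterhouse's question about primitive classes in the Picard group, by contrast, has a negative answer, and we characterise the group schemes for which the answer is positive over all rings of integers.
\end{abstract}

\maketitle

\section{Introduction}

A torsor under a finite, flat, commutative group scheme $G$ over a Dedekind domain $R$ determines a line bundle on the Cartier dual $G^*=\Spec(\A)$. This construction of Waterhouse \cite{W} gives the class invariant homomorphism
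\[
\psi:H^1(\Spec(R),G)\to\Pic(G^*).
\]
When $R$ is a ring of integers and $G$ is constant, $\psi$ records the Galois structure of rings of integers in unramified abelian extensions. The classes in the image of $\psi$ are called realisable. They lie in the group $\PPic(G^*)$ of primitive classes (see \cite{CM}), and Waterhouse asked whether every primitive class is realisable. Kummer extensions of prime degree were studied by Childs \cite{Ch}. Exact sequences of Early--Kreimer and Yokogawa place the obstruction to a closely related problem in a third cohomology group (see \cite{Ca}). The most general statement in the literature is that of Agboola \cite[Theorem 1.3]{A}. As recalled in \cite[Remark 6.5]{AB}, it asserts that the answer is positive provided that no geometric fibre of $G$ in characteristic $2$ has a composition factor of local-local type.

Agboola and Burns \cite{AB} lifted $\psi$ to an injective homomorphism $\opsi$ with values in a group $\oK_0(\A,R^c)$ built from relative algebraic $K$-theory. Working over number fields, and under the same hypothesis at $2$, they deduced from Agboola's statement that the image of $\opsi$ is the group of primitive elements \cite[Theorem 6.10]{AB}.

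Our purpose is to treat both questions with no hypothesis on the fibres of $G$. The two answers are different. The theorem of Agboola and Burns holds for every $G$ over every Dedekind domain. The statement about Picard groups from which it was deduced is false, even when $G$ is constant of odd order, and we find exactly which $G$ admit counterexamples.

The paper is arranged as follows. In \S\ref{S:prim} we prove that $\opsi$ is always an isomorphism onto the group of primitive elements, and that this remains so in the larger group $\oK_0(\A,F^c)$, where $F$ is the field of fractions of $R$ (Theorem \ref{T:K}). We then exhibit a primitive class that is not realisable, for a twist of $\mu_4$ over $\Z[\sqrt{-14}]$. The same example applies to the metrised class invariants of Agboola and Pappas \cite{AP}.

In \S\ref{S:cocycles} we take $R$ to be the ring of integers of a number field $F$, and state a dichotomy (Theorem \ref{T:main}). One may assume that $G$ has prime power order. If the group scheme of symmetric $2$-cocycles on $G^*$ is a direct factor of the group scheme of all $2$-cochains, then primitive classes are realisable over every $R$-scheme. Otherwise the index of the realisable classes in the primitive classes is unbounded over the rings of integers of the finite extensions of $F$. The second assertion is the harder one, and it is proved in \S\ref{S:integers}.

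In \S\ref{S:examples} we make the criterion explicit. It holds for all group schemes of prime order. For $G$ of $p$-power order it fails whenever $p$ divides the degree of the splitting field of $G^*$, and for $G$ of multiplicative type it fails only then. Finally, for a constant abelian group $\Gamma$ and any number field $F$, we show that Waterhouse's question has a positive answer over the rings of integers of all finite extensions of $F$ if and only if \emph{the exponent of $\Gamma$ is squarefree} (Theorem \ref{T:constant}).
\medskip

\noindent{\bf Notation.}
We fix an algebraic closure $F^c$ of $F$, and $R^c$ is the integral closure of $R$ in it. The ring of integers of a number field or local field $E$ is $O_E$. Subscripts denote extension of scalars or completion. Cohomology is flat cohomology.

We put $H=G^*=\Spec(\A)$ and $\B=\A\otimes_R\A$, and we write the group law of $H$ additively. The maps $p_0,p_1,p_2:H\times H\to H$ are the group law and the two projections. For a line bundle $\cL$ on $H$ we set
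$\delta\cL=p_0^*\cL\otimes p_1^*\cL^{-1}\otimes p_2^*\cL^{-1}$.
An element $x$ of the value at $H$ of a contravariant functor to abelian groups is \emph{primitive} if $p_0^*x=p_1^*x+p_2^*x$. The prefix $P$ denotes the subgroup of such elements. \hqed

\section{Primitive classes}\label{S:prim}

\subsection{Extensions}
We use two standard facts about an $R$-scheme $S$.

(E1) The sheaf $\underline{\Ext}^1(H,\Gm)$ vanishes, and there is a canonical isomorphism $H^1(S,G)\simeq\Ext^1_S(H,\Gm)$ (see \cite{W} and \cite[VIII, 3.3.1]{SGA}). The map $\psi$ sends an extension to its underlying line bundle.

(E2) A commutative extension of $H_S$ by $\Gm$ is the same as a line bundle $\cL$ on $H_S$ with an associative and commutative isomorphism $p_1^*\cL\otimes p_2^*\cL\to p_0^*\cL$ (see \cite[VII, \S1]{SGA}).

\begin{definition}
We write $W(S,G)$ for the cokernel of $\psi:H^1(S,G)\to\PPic(H_S)$, and $W(\Lambda,G)$ when $S=\Spec(\Lambda)$. \hqed
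\end{definition}

If $\cL$ is primitive, then $(f+g)^*\cL\simeq f^*\cL\otimes g^*\cL$ for any two homomorphisms $f,g$ into $H$. So $\PPic$ is an additive functor, as is $\Ext^1$, and hence
\begin{equation}\label{E:add}
W(S,G_1\times G_2)\simeq W(S,G_1)\times W(S,G_2).
\end{equation}

\begin{definition}
Let $C^1$ and $C^2$ be the smooth affine group schemes over $R$ given by $C^1(\Lambda)=\A_\Lambda^\times$ and $C^2(\Lambda)=\B_\Lambda^\times$. Let $Z^2\subseteq C^2$ be the closed subgroup scheme of \emph{symmetric cocycles}, defined by
\[
t(x,y)=t(y,x),\qquad t(x,y)\,t(x+y,z)=t(y,z)\,t(x,y+z).
\]
Define $\delta:C^1\to Z^2$ by $(\delta a)(x,y)=a(x+y)a(x)^{-1}a(y)^{-1}$. By (E1), $\delta$ is an epimorphism of flat sheaves. \hqed
\end{definition}

\begin{lemma}\label{L:ideal}
Let $\cL\subseteq\A_F$ be an invertible fractional ideal of $\A$, so that $\delta\cL$ is an invertible fractional ideal of $\B$. The class of $\cL$ is primitive if and only if $\delta\cL$ has a generator in $C^2(F)$. It is realisable if and only if $\delta\cL$ has a generator in $Z^2(F)$.
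\end{lemma}

\begin{proof}
The isomorphisms $p_1^*\cL\otimes p_2^*\cL\to p_0^*\cL$ are the multiplications by the generators $\phi$ of $\delta\cL$. By flatness, associativity and commutativity can be checked over $F$, where they say that $\phi\in Z^2(F)$. Now apply (E1) and (E2).
\end{proof}

\subsection{Relative algebraic $K$-theory}
Here $R$ is any Dedekind domain. Taking determinants identifies the relative group $K_0(\A,F^c)$ with the multiplicative group of invertible $\A$-submodules $\cL\subseteq\A_{F^c}$ for which $\cL\otimes_RF^c\to\A_{F^c}$ is bijective (cf.\ \cite[Remark 3.3]{AB}). Indeed, $\A$ is noetherian of dimension at most one and $\A_{F^c}$ is artinian, so the exact sequence of relative $K$-theory shows that both groups are, compatibly, extensions of $\Pic(\A)$ by $\A_{F^c}^\times/\A^\times$.

View $\Gamma=G(F^c)$ as the group of characters of $H_{F^c}$, so that $\Gamma\subseteq\A_{F^c}^\times$. Following \cite[Definition 6.6]{AB}, let $\oK_0(\A,F^c)$ be the quotient of $K_0(\A,F^c)$ by the subgroup $\{\gamma\A:\gamma\in\Gamma\}$, and let $\oK_0(\A,R^c)$ be the image of $K_0(\A,R^c)$ in this quotient.

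A $G$-torsor $\pi$ is finite over $R$, so it has a point over $R^c$. The corresponding extension therefore splits over $R^c$. A splitting gives a trivialisation $\xi_\pi$, over $R^c$, of the line bundle $\cL_\pi$ underlying the extension. The splittings over $F^c$ give exactly the trivialisations $\gamma\xi_\pi$ with $\gamma\in\Gamma$. The refined class invariant $\opsi(\pi)\in\oK_0(\A,R^c)$ is the class of $\xi_\pi(\cL_\pi)$.

\begin{theorem}\label{T:K}
For every finite, flat, commutative group scheme $G$ over a Dedekind domain $R$, the map $\opsi$ is an isomorphism
\[
H^1(\Spec(R),G)\xrightarrow{\ \sim\ }P\oK_0(\A,R^c)=P\oK_0(\A,F^c).
\]
\end{theorem}

\begin{proof}
We first recover the assertions of \cite[Theorems 6.8 and 6.10(i)]{AB}. The Baer sum of extensions corresponds to the tensor product of line bundles and of splittings, so $\opsi$ is a homomorphism. If $\xi_\pi(\cL_\pi)=\gamma\A$, then the splitting $\gamma^{-1}\xi_\pi$ is defined over $R$, so $\opsi$ is injective. Since $\xi_\pi$ respects multiplication, the module $\cL=\xi_\pi(\cL_\pi)$ satisfies
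\begin{equation}\label{E:exact}
p_1^*\cL\cdot p_2^*\cL=p_0^*\cL\quad\text{inside }\B_{F^c}.
\end{equation}
Thus $\opsi(\pi)\in P\oK_0(\A,R^c)\subseteq P\oK_0(\A,F^c)$.

Now let $\cL\subseteq\A_{F^c}$ represent any element of $P\oK_0(\A,F^c)$. Then $\delta\cL=(\gamma_1\otimes\gamma_2)\B$ for some $\gamma_1,\gamma_2\in\Gamma$. Let $\cL_0\subseteq F^c$ be the pullback of $\cL$ along the zero section. Pulling back along $x\mapsto(x,0)$ gives $\cL_0^{-1}\A=\gamma_1\A$. Pulling this back along the zero section gives $\cL_0=R$. Hence $\gamma_1\A=\A$, and likewise $\gamma_2\A=\A$. So $\cL$ satisfies \eqref{E:exact}.

Multiplication in $\B_{F^c}$ now gives an isomorphism $p_1^*\cL\otimes p_2^*\cL\to p_0^*\cL$. Over $F^c$ this is the multiplication of the trivial extension, so by flatness it is associative and commutative. By (E1) and (E2) we have $\cL=\cL_\pi$ for a torsor $\pi$, and the inclusion $\cL\subseteq\A_{F^c}$ comes from a splitting over $F^c$. Hence $\cL$ represents $\opsi(\pi)$.
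\end{proof}

\subsection{Picard groups}
The trivialisation over $F^c$ was essential in the proof above, as the next example shows.

\begin{example}\label{X:14}
Let $F=\Q(\sqrt{-14})$ and $R=O_F$. The field $K=\Q(\sqrt2,\sqrt{-7})$ is an unramified quadratic extension of $F$. Let $\sigma$ generate $\Gal(K/F)$, and let $H$ be the \'etale group scheme over $R$ given by $\Z/4\Z$ with $\sigma$ acting as $-1$. Then $\A$ is the ring of functions $a:\Z/4\Z\to O_K$ with $a(-x)=\sigma a(x)$. Evaluation at $0,2,1$ identifies it with $R\times R\times O_K$.

Put $\alpha=(1+\sqrt{-7})/2$, so that $\alpha\cdot\sigma\alpha=2$. The prime $2$ splits in $\Q(\sqrt{-7})$ and ramifies in $\Q(\sqrt2)$. Hence $\alpha O_K=\mathfrak P^2$ for a prime $\mathfrak P$, and
\[
\mathfrak P\cdot\sigma\mathfrak P=\sqrt2\,O_K=\mathfrak pO_K,\qquad\text{where }\mathfrak p=(2,\sqrt{-14}).
\]
The ideal $\mathfrak p$ is not principal, because $x^2+14y^2=2$ has no integer solution.

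Let $\cL=R\times R\times\mathfrak P$. Then $\cL^2=a\A$ with $a=(1,1,\alpha)$. The function $\delta a$ equals $1$ at the points fixed by $\sigma$. Up to conjugation its other values are $1$, $\alpha^{-2}$, $1/2$ and $2\alpha^{-2}$, which are squares in $K$. So $\delta a=\phi^2$ for some $\phi\in C^2(F)$. As $\B$ is a product of Dedekind domains, it follows that $\delta\cL=\phi\B$. Thus $\cL$ is primitive.

Suppose that $z\in Z^2(F)$ generates $\delta\cL$. Then $z(1,3)=z(3,1)=\sigma z(1,3)$. So $z(1,3)$ is an element of $F$ which generates $(\mathfrak P\cdot\sigma\mathfrak P)^{-1}=\mathfrak p^{-1}O_K$. This would make $\mathfrak p$ principal. By Lemma \ref{L:ideal}, $\cL$ is not realisable. \hqed
\end{example}

\begin{remark}
(i) Every geometric fibre of $G$ in this example is $\mu_4$, which has no local-local factor. The example therefore contradicts the statement of \cite{A} that is used in the proof of \cite[Theorem 6.10(ii)]{AB}. Theorem \ref{T:K} shows that the latter result is nevertheless true.

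(ii) Give $\cL$ the metric $\|l\|=|l|\,|a|^{-1/2}$ at each complex point of $H$. Then $\phi$ has length one in $\delta\cL$. We obtain a primitive class in $\widehat{\Pic}(G^*)$ which is not in the image of the metrised refinement $\hat\psi$ of $\psi$ defined in \cite{AP}. So, of the three maps $\psi$, $\hat\psi$ and $\opsi$, only the last always maps onto the primitive elements. \hqed
\end{remark}

\section{Cocycles}\label{S:cocycles}

\subsection{The splitting criterion}
From now on $F$ is a number field and $R=O_F$. In view of \eqref{E:add} we assume, unless stated otherwise, that the order $N$ of $G$ is a power of a prime $p$. For each finite extension $E/F$ the group $W(O_E,G)$ is finite, being a subquotient of the Picard group of an order.

\begin{theorem}\label{T:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $W(S,G)=0$ for every $R$-scheme $S$.
\item[(b)] $W(O_E,G)=0$ for every finite extension $E/F$.
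\item[(c)] The order of $W(O_E,G)$ is bounded as $E$ runs over the finite extensions of $F$.
\item[(d)] $Z^2$ is a direct factor of the $R$-group scheme $C^2$.
\end{enumerate}
\end{theorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial. We prove (d)$\Rightarrow$(a) now, and (c)$\Rightarrow$(d) in \S\ref{S:integers}.

\begin{proof}[Proof that \textup{(d)} implies \textup{(a)}]
Let $\rho:C^2\to Z^2$ be a homomorphism which is the identity on $Z^2$, and let $\cL$ be a primitive line bundle on $H_S$. Since $H_S$ is finite over $S$, there is an open cover $(S_i)$ of $S$ such that $\cL$ has a basis $l_i$ over $H_{S_i}$. Write $l_j=a_{ij}l_i$. An isomorphism $p_1^*\cL\otimes p_2^*\cL\to p_0^*\cL$ amounts to a family $\phi_i\in C^2(S_i)$ with $\phi_i=\delta(a_{ij})\phi_j$ on overlaps. Given such a family, the elements $\rho(\phi_i)\in Z^2(S_i)$ satisfy the same relations. They define an associative and commutative isomorphism, so $\cL$ is realisable.
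\end{proof}

\subsection{Character lattices}
Put $M=H(F^c)$. Let $K$ be the field generated over $F$ by the points of $M$, and let $\Delta=\Gal(K/F)$. The torus $C^2_F$ has character lattice $X=\Z[M\times M]$, and $\delta$ corresponds to
\[
\partial:X\to\Z[M];\qquad[x,y]\mapsto[x+y]-[x]-[y].
\]
Let $X_0$ be the kernel of $\partial$ and $Y$ its image. Then $Y$ is the kernel of the natural map $\Z[M]\to M$, and $X_0$ is a direct summand of the abelian group $X$. For a field $L\supseteq K$ we have $C^2(L)=\Hom(X,L^\times)$. Symmetric cocycles become coboundaries over an algebraic closure, so $Z^2(L)$ consists of the homomorphisms which are trivial on $X_0$.

By a \emph{local field} we shall mean a finite extension $L$ of the completion $K_v$ at a finite place $v$. We write $\fm_L$ for its maximal ideal. The group $C^2(O_L)$ is open in $\Hom(X,O_L^\times)$. The two groups are equal if $v\nmid p$, since $H$ is then constant over $O_L$.

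\begin{lemma}\label{L:lattice}
Condition \textup{(d)} holds if and only if there are $f\in\End_\Delta(X)$ and an integer $k$ prime to $p$ such that
\begin{enumerate}
\item[(i)] $f(X_0)=0$ and $\partial f=k\partial$;
\item[(ii)] $u\circ f\in C^2(O_L)$ for every local field $L$ and every $u\in C^2(O_L)$.
\end{enumerate}
If \textup{(d)} holds, then a projection onto $Z^2$ is given on the generic fibre by $t\mapsto t\circ s\partial$, where $s:Y\to X$ is a $\Delta$-equivariant section of $\partial$.
\end{lemma}

\begin{proof}
A projection of $C^2$ onto $Z^2$ induces an endomorphism $f$ of $X$ which satisfies (i) and (ii) with $k=1$. By (i), it has the form $s\partial$.

Conversely, let $f$ and $k$ be given. Multiplying both by an integer, we may assume that $k\equiv1\pmod N$. We claim that the endomorphism $\rho_1:t\mapsto t\circ f$ of $C^2_F$ extends to $C^2$. Let $h$ be the pullback under $\rho_1$ of a regular function on $C^2$. By (ii), $h$ is integral on all $O_L$-points. Suppose that $h$ is not regular over the localisation of $R$ at some prime, with uniformiser $\varpi$. Then $\varpi^jh$ is regular with non-zero reduction for some $j>0$. But every closed point of the special fibre lifts to an $O_L$-point for some $L$, so this reduction vanishes at all closed points. This is impossible on a reduced fibre, and the claim follows.

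By (i) and flatness, $\rho_1$ takes values in $Z^2$ and $\rho_1(\delta a)=(\delta a)^k$. Define $\rho_2:C^2\to Z^2$ by
\[
\rho_2(t)=\delta\Bigl(x\mapsto\prod_{j=0}^{N-1}t(x,jx)\Bigr).
\]
For $t=\delta a$ the product telescopes to $a(x)^{-N}$. Hence $\rho=\rho_1\cdot\rho_2^{(k-1)/N}$ satisfies $\rho\delta=\delta$. As $\delta$ is an epimorphism onto $Z^2$, the map $\rho$ is a projection onto $Z^2$.
\end{proof}

\section{Rings of integers}\label{S:integers}

To deduce (d) from (c), we first construct global units whose values are independent and have prescribed local behaviour. Up to coboundaries, we write these as norms from a highly ramified extension, and apply (c) there. The resulting cocycle gives a splitting modulo a power of $p$. A limiting argument then finishes the proof.

\subsection{Auxiliary extensions}
The first lemma is an elementary approximation result of the kind studied by Cantor and Roquette \cite{CR}.

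\begin{lemma}\label{L:units}
Let $\fC$ be a finite, flat, commutative $R$-algebra. Let $L_1,\dots,L_n$ be local fields, not necessarily distinct, and let $u_j\in\fC_{O_{L_j}}^\times$. Then there are a finite extension $E/F$ linearly disjoint from $K$, a unit $t\in\fC_{O_E}^\times$, and $F$-embeddings $\iota_j:E\to L_j$ such that each $\iota_j(t)$ is as close as we please to $u_j$.
\end{lemma}

\begin{proof}
By weak approximation and Krasner's lemma there is a finite extension $E_0/F$ which has distinct places $v_1,\dots,v_n$ with completions $L_1,\dots,L_n$, and which is totally ramified at a further prime of $F$ that is unramified in $K$. Let $v_0$ be the place of $E_0$ above this prime.

Choose $b\in\fC_{O_{E_0}}$ with $1+b$ close to $u_j$ at each $v_j$, and let $g\in O_{E_0}[T]$ be the characteristic polynomial of $b$. Then $g(-1)$ is a unit at $v_1,\dots,v_n$. Consider
\[
P(T)=1+Tg(T)(c_0+c_1T).
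\]
For each $j\ge1$ the equations $P(-1)=0$ and $P'(-1)=1$ have a solution $(c_0,c_1)$ in $O_{L_j}$. Choose $c_0,c_1\in O_{E_0}$ close to these solutions, and of valuation one at $v_0$. The reciprocal polynomial of $P$ is monic and Eisenstein at $v_0$. So $P$ is irreducible, and if $\alpha$ is a root then $E=E_0(\alpha)$ is totally ramified at $v_0$. In particular $E\cap K=F$.

Since $1/\alpha$ is integral, $t=1-b/\alpha$ lies in $\fC_{O_E}$. Its norm to $\fC_{O_{E_0}}$ is $P(b)=1$, so it is a unit. By Hensel's lemma $P$ has a root in $L_j$ close to $-1$. Let $\iota_j$ send $\alpha$ to this root.
\end{proof}

\begin{lemma}\label{L:norm}
Let $E$ be a number field, $\fC$ a finite, flat, commutative $O_E$-algebra of rank $n\ge1$, and $\fn\ne O_E$ a squarefree ideal. Suppose that $\phi\in\fC_E^\times$ lies in $1+\fn\fC_v$ for every $v\mid\fn$. Then for each $d>n$ there are an extension $E'/E$ of degree $d$, totally ramified at every $v\mid\fn$, and an element $\phi'\in\fC_{E'}^\times$ such that
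\begin{enumerate}
\item[(i)] $\Nm_{E'/E}(\phi')=\phi$;
\item[(ii)] at each finite place $w$ of $E'$, either $\phi'$ or $\phi'/\phi$ is a unit of $\fC_w=\fC\otimes_{O_E}O_{E'_w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\phi-1$, and let $g\in E[T]$ be its characteristic polynomial. Then $g\equiv T^n$ modulo each $v\mid\fn$. Let $\Sigma$ be the finite set of finite places $v$ with $\phi\notin\fC_v^\times$. Choose $c\in E$ which has valuation $-1$ at each $v\mid\fn$, is integral elsewhere, and is very small at each $v\in\Sigma$. Put
\[
P(T)=1+T+c\,T^{d-n}g(T).
\]
Then $P/c$ is Eisenstein at each $v\mid\fn$. Write $P(T)=\prod_{i=1}^d(1-\theta_iT)$, and set $\theta=\theta_1$, $E'=E(\theta)$ and $\phi'=1-\theta b$. The norm of $\phi'$ is $P(b)=\phi$, which proves (i).

Let $w$ lie above $v$. If $v\mid\fn$, then $w(\theta)=-1$, while $b\in\fn\fC_v$ and the ramification index is $d\ge2$. So $\phi'$ is a unit. If $v\nmid\fn$ and $v\notin\Sigma$, then $P$ is integral at $v$, and hence so are the $\theta_i$. Thus $\phi'$ is integral above $v$ and has unit norm, so it is a unit. If $v\in\Sigma$, then $\prod_i(T-\theta_i)$ is close to $T^{d-1}(T+1)$. So $\theta$ is close to $0$ or to $-1$ at $w$, and accordingly $\phi'$ or $\phi'/\phi$ is congruent to $1$ in $\fC_w$ modulo $w$.
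\end{proof}

We shall cut out subgroups of a unit group by congruences, an idea which goes back to Chevalley \cite{Che}. The form we need is the following case of a result of Perucca \cite[Proposition 4.2]{P}.

\begin{proposition}\label{P:perucca}
Let $x_1,\dots,x_l$ be multiplicatively independent elements of a number field, and let $m_1,\dots,m_l$ be powers of $p$, possibly equal to $1$. Then there is a set of primes $w$ of positive Dirichlet density such that, for every $i$, the $p$-part of the order of $x_i$ modulo $w$ is $m_i$. \hqed
\end{proposition}

\subsection{Approximate splittings}

\begin{proposition}\label{P:approx}
Assume \textup{(c)}. Let $m>1$ be a power of $p$, and let $(L_j,u_j)$ be finitely many pairs in which $L_j$ is a local field and $u_j\in C^2(O_{L_j})$. Then there is $e\in\End_\Delta(X/mX)$ such that
\begin{enumerate}
\item[(i)] $e$ kills $X_0/mX_0$, and $1-e$ has image in $X_0/mX_0$;
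\item[(ii)] for each $j$, the map $u_j\circ e:X\to O_{L_j}^\times/(O_{L_j}^\times)^m$ lifts to an element of $C^2(O_{L_j})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $r$ greater than the order of every $W(O_E,G)$.
\smallskip

\emph{Step 1: independent units.}
Choose a local field $L_0$ which contains the $p$-th roots of unity and has residue characteristic different from $p$. Choose $\epsilon\in O_{L_0}^\times$ which is not a $p$-th power. For $x\in M\times M$, let $\epsilon_x\in C^2(O_{L_0})$ have the value $\epsilon$ at $x$ and $1$ elsewhere. Add $(L_0,1)$ and all the $(L_0,\epsilon_x)$ to the given list of pairs.

Apply Lemma \ref{L:units} to $\B^r$, using each $L_j$ a total of $r$ times. We obtain a field $E$ linearly disjoint from $K$, elements $t_1,\dots,t_r\in C^2(O_E)$, and $K$-embeddings $\iota_{ij}:EK\to L_j$ such that, modulo $m$-th powers of units,
\begin{equation}\label{E:local}
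\iota_{ij}\circ t_i\equiv u_j,\qquad\iota_{ij}\circ t_h\equiv1\quad(h\ne i).
\end{equation}
Here we identify $\Gal(EK/E)$ with $\Delta$, and view each $t_i$ as a $\Delta$-homomorphism from $X$ to $U=O_{EK}^\times$.

The values $t_i(x)$, for $1\le i\le r$ and $x\in M\times M$, are linearly independent in $U/U_{\rm tors}U^p$. To see this, suppose that $\prod t_i(x)^{n_{i,x}}=\zeta y^p$ with $\zeta\in U_{\rm tors}$. An embedding attached to $(L_0,1)$ sends $\zeta$ to a $p$-th power in $L_0$. Every embedding into $L_0$ then does so, because the images of $\zeta$ all generate the same group. The $i$-th embedding attached to $(L_0,\epsilon_x)$ now shows that $p\mid n_{i,x}$. In particular the $\Delta$-homomorphism
\begin{equation}\label{E:inj}
(X/mX)^r\to U/U^m;\qquad(x_i)_i\mapsto\prod_it_i(x_i)
\end{equation}
is injective.
\smallskip

\emph{Step 2: a modulus.}
Put $U_0=\prod_it_i(X_0)$ and $U_1=\prod_it_i(X)$. By Step 1 we can choose $x_1,\dots,x_l\in U$, giving a basis of $U/U_{\rm tors}U^p$, such that $x_1,\dots,x_{l_0}$ generate $U_0$ and $x_1,\dots,x_{l_1}$ generate $U_1$. These elements are multiplicatively independent.

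Apply Proposition \ref{P:perucca} in the field $EK(\mu_{mN})$, and recall that the primes of absolute degree one have density one. We obtain primes $w_0$ and $w_j$ ($l_0<j\le l$) of $EK$, not above $p$, with the following properties. Their residue fields are prime fields containing the $mN$-th roots of unity. The order of $x_i$ modulo $w_j$ has $p$-part $m$ if $i=j$, and is prime to $p$ otherwise. Let $\fn$ be the product of the distinct primes of $E$ below these primes. We claim that
\begin{equation}\label{E:cong}
y\in U\ \text{ and }\ y\equiv1\pmod{\fn O_{EK}}\quad\Longrightarrow\quad y\in U_0U^m.
\end{equation}
Indeed, write $y=\zeta\prod x_j^{n_j}$ in $U\otimes\Z_p$, with $\zeta$ of $p$-power order. Reduction modulo $w_0$ gives $\zeta=1$. Reduction modulo $w_j$ then gives $m\mid n_j$ for $j>l_0$.

Choose $k\equiv1\pmod m$ divisible by the prime-to-$p$ part of the order of $(O_{EK}/w_j)^\times$ for each of our primes. Modulo $w_j$, the map $t_i^k$ kills $X_0$ and has values in $\mu_m$. It therefore comes from a homomorphism $Y\to\mu_m$. As $N\Z[M]\subseteq Y$, this extends to a homomorphism $\Z[M]\to\mu_{mN}$. The residue field of $w_j$ is also that of the prime of $E$ below it, and $H$ is constant over this field. By the Chinese remainder theorem there is therefore $a_i\in C^1(E)$ such that
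\[
\phi_i:=t_i^k/\delta a_i\in1+\fn\B_{O_{E_v}}\qquad\text{for all }v\mid\fn.
\]

\emph{Step 3: a global cocycle.}
Apply Lemma \ref{L:norm} to $\fC=\B_{O_E}^r$ and $\phi=(\phi_i)_i$, taking $d$ divisible by the order of $C^2(O_E/\fn)$. We obtain $E'$ and $\phi'=(\phi'_i)_i$. Let $\cL_i$ be the invertible fractional ideal of $\A_{O_{E'}}$ which is generated by $1$ at the places where $\phi'$ is a unit, and by $a_i^{-1}$ at the finitely many other places. By part (ii) of that lemma, $\phi'_i$ generates $\delta\cL_i$. So each $\cL_i$ is primitive.

By the choice of $r$, two of these ideals, say $\cL_1$ and $\cL_2$, have the same class in $W(O_{E'},G)$. Lemma \ref{L:ideal} gives $\phi'_1/\phi'_2=z'y'$ with $z'\in Z^2(E')$ and $y'\in C^2(O_{E'})$. Put $y=\Nm_{E'/E}(y')$. Taking norms, we find that
\[
z:=(t_1/t_2)^ky^{-1}=\delta(a_1/a_2)\Nm_{E'/E}(z')\in C^2(O_E)\cap Z^2(E).
\]
Each $v\mid\fn$ is totally ramified in $E'$. So all the conjugates of $y'$ have the same reduction above $v$, and this reduction lies in $C^2(O_E/v)$. The reduction of $y$ is its $d$-th power. Hence $y\equiv1\pmod\fn$.
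\smallskip

\emph{Step 4: the endomorphism.}
By \eqref{E:cong}, $y$ maps $X$ into $U_0U^m$. Since \eqref{E:inj} is injective, we have $y\equiv\prod_it_i\circ f_i$ modulo $U^m$ for unique $\Delta$-homomorphisms $f_i:X/mX\to X_0/mX_0$. Therefore
\[
z\equiv\prod_it_i\circ e_i\pmod{U^m},
\]
where $e_i\in\End_\Delta(X/mX)$ and $e_1=1-f_1$. Put $e=e_1$. As $z$ is trivial on $X_0$, the injectivity of \eqref{E:inj} shows that $e$ kills $X_0/mX_0$. This proves (i). By \eqref{E:local}, the element $\iota_{1j}\circ z$ of $C^2(O_{L_j})$ lifts $u_j\circ e$. This proves (ii).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof that \textup{(c)} implies \textup{(d)}]
For each $m$ and each finite list of pairs, consider the elements of $\End(X\otimes\Z_p)$ whose reduction modulo $m$ is as in Proposition \ref{P:approx}. These sets are closed, and any finitely many of them have a common element. By compactness, some $e$ lies in all of them. It commutes with $\Delta$ and satisfies
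\begin{equation}\label{E:linear}
e(X_0)=0,\qquad\partial e=\partial.
\end{equation}
For a local field $L$ of residue characteristic $p$, put $V_L=C^2(O_L)\cap\Hom(X,1+\fm_L)$. If $u\in V_L$, then $u\circ e$ is defined, because $1+\fm_L$ is a $\Z_p$-module. Its class in the finite group $\Hom(X,O_L^\times)/C^2(O_L)$ has $p$-power order, and is an $m$-th power for every power $m$ of $p$. Hence
\begin{equation}\label{E:stable}
u\circ e\in V_L\qquad\text{for all }u\in V_L.
\end{equation}
It remains to replace $e$ by an endomorphism of $X$ itself.

Let $v\mid p$ be a place of $K$, with uniformiser $\varpi_v$. Let $X_v\subseteq X$ be spanned by the differences of points of $M\times M$ which have the same reduction at $v$. The fibres of the reduction map correspond to the local factors of $\B_{O_{K_v}}$, so their characteristic functions belong to that ring. For $L\supseteq K_v$ and $u\in\Hom(X,O_L^\times)$ we therefore have
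\begin{equation}\label{E:sandwich}
u(X_v)=1\ \Longrightarrow\ u\in C^2(O_L)\ \Longrightarrow\ u(X_v)\subseteq1+\varpi_vO_L.
\end{equation}
Let $\cE$ be the ring of $\Delta$-endomorphisms of $X$ which preserve every $X_v$.

We claim that $e\in\cE\otimes\Z_p$. Let $x\in X_v$, fix a fibre of reduction at $v$, and let $n\in\Z_p$ be the sum of the coefficients of $e(x)$ over this fibre. For a root of unity $\zeta$ of $p$-power order, let $u$ be equal to $\zeta$ on the fibre and to $1$ elsewhere. By \eqref{E:stable} and \eqref{E:sandwich}, $\zeta^n=(u\circ e)(x)$ is congruent to $1$ modulo $\varpi_v$. Only finitely many roots of unity satisfy this congruence, and $\zeta$ is arbitrary. So $n=0$ for every fibre, which means that $e(x)\in X_v\otimes\Z_p$. This proves the claim.

Choose $c\ge1$ such that, for each $v\mid p$, the ring $\B_{O_{K_v}}$ contains every function $M\times M\to\varpi_v^cO_{K_v}$. Let $h\in\cE\otimes\Z_p$ and $u\in V_L$. By \eqref{E:sandwich}, $u\circ h$ is the product of a function which is constant on each fibre and a function with values in $1+\varpi_vO_L$. Since $(1+\varpi_vO_L)^{p^c}\subseteq1+\varpi_v^cO_L$, we have $u\circ p^ch\in V_L$. Thus \eqref{E:stable} holds for every element of $e+p^c(\cE\otimes\Z_p)$.

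The equations \eqref{E:linear} are linear with integer coefficients. Their solutions in $\cE\otimes\Z_{(p)}$ are therefore dense among their solutions in $\cE\otimes\Z_p$. Choose such a solution $e'$ congruent to $e$ modulo $p^c$, and an integer $k$ prime to $p$ with $f=ke'\in\cE$. Then $f$ satisfies Lemma \ref{L:lattice}(i).

Condition (ii) of that lemma is automatic away from $p$. If $L\supseteq K_v$ with $v\mid p$, write $u\in C^2(O_L)$ as $u_1u_2$, where $u_1$ is the Teichm\"uller lift of the reduction of $u$. By \eqref{E:sandwich}, $u_1$ is trivial on $X_v$ and $u_2\in V_L$. Then $u_1\circ f$ is trivial on $X_v$ and $u_2\circ f\in V_L$. So $u\circ f\in C^2(O_L)$, and Lemma \ref{L:lattice} gives (d). This completes the proof of Theorem \ref{T:main}.
\end{proof}

\section{Applications}\label{S:examples}

\subsection{The Galois action}

\begin{theorem}\label{T:galois}
If $p$ divides $[K:F]$, then the order of $W(O_E,G)$ is unbounded as $E$ runs over the finite extensions of $F$. If $G$ is of multiplicative type and $p\nmid[K:F]$, then $W(S,G)=0$ for every $R$-scheme $S$.
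\end{theorem}

\begin{proof}
Suppose that $\sigma\in\Delta$ has order $p$, and put $\nu=1+\sigma+\dots+\sigma^{p-1}$. By Theorem \ref{T:main} and Lemma \ref{L:lattice}, it suffices to show that $\partial(X^\sigma)\ne Y^\sigma$. The $p$-group $M/M^\sigma$ is non-zero, so its group $\overline M$ of $\sigma$-coinvariants is non-zero. The group $\Z[M]^\sigma$ has a basis consisting of the fixed points and the sums over free orbits. Define $\omega:\Z[M]^\sigma\to\overline M$ by sending each fixed point to $0$, and the sum over the free orbit of $x$ to the class $\bar x$. Then $\omega(\nu[x])=\bar x$ for every $x\in M$.

Now $X^\sigma$ is spanned by the elements $[x,y]$ with $x,y\in M^\sigma$ and the elements $\nu[x,y]$. The map $\omega\partial$ kills both kinds. But if $\bar x\ne0$, then $\nu[x]-[\nu x]$ lies in $Y^\sigma$ and is not killed by $\omega$. This proves the first assertion.

If $G$ is of multiplicative type, then $H$ is \'etale, so Lemma \ref{L:lattice}(ii) is automatic. Take any section $s:Y\to X$ of abelian groups. Then $f=\sum_{\sigma\in\Delta}\sigma s\partial\sigma^{-1}$ satisfies Lemma \ref{L:lattice}(i) with $k=[K:F]$.
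\end{proof}

\begin{remark}
The first assertion applies to the $p^n$-torsion subgroup of any non-zero abelian scheme over $R$, for all large $n$. Indeed, the field generated by the $p^n$-torsion points of the dual is a $p$-extension of the field generated by its $p$-torsion points. By the Mordell--Weil theorem this extension is non-trivial for large $n$. \hqed
\end{remark}

\subsection{Group schemes of prime order}
The next result includes the group schemes of order $2$ that have local-local fibres.

\begin{theorem}\label{T:prime}
If $G$ has order $p$, then $W(S,G)=0$ for every $R$-scheme $S$.
\end{theorem}

\begin{proof}
Fix a generator $P$ of $M$. In the group rings $\Z[M]$ and $X$, put $D=[P]-1$, $D_1=[P,0]-1$ and $D_2=[0,P]-1$. The monomials $D_1^iD_2^j$ with $0\le i,j<p$ form a basis of $X$. For all $i,j\ge1$ we have
\[
\partial(1)=-1,\qquad\partial(D_1^i)=\partial(D_2^j)=0,\qquad\partial(D_1^iD_2^j)=D^{i+j}.
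\]
Define $f_P\in\End(X)$ by setting, for $1\le i,j<p$,
\[
f_P(1)=1,\qquad f_P(D_1^i)=f_P(D_2^j)=0,\qquad f_P(D_1^iD_2^j)=D_1D_2^{i+j-1}.
\]
Then $\partial f_P=\partial$. Also $f_P(X_0)=0$, because multiplication by $D$ is injective on the augmentation ideal of $\Z[M]$. The sum of the $f_P$ over all generators $P$ commutes with $\Delta$, and satisfies Lemma \ref{L:lattice}(i) with $k=p-1$. So it suffices to check Lemma \ref{L:lattice}(ii) for $f_P$.

Let $L$ be a local field, and let $\lambda O_L$ be the smallest ideal modulo which the sections $P$ and $0$ agree. Any pair of distinct points of $M$ is carried to $(0,P)$ by an automorphism of the scheme $H_{O_L}$. So some element of $\A_{O_L}$ has the value $0$ at the first point and $\lambda$ at the second. If $\lambda$ is a unit, then $C^2(O_L)=\Hom(X,O_L^\times)$ and there is nothing to prove. Suppose that it is not.

Translation $\tau$ by $(P,0)$ or $(0,P)$ acts trivially on $\B_{O_L}$ modulo $\lambda$. So if a unit $u$ is congruent to $1$ modulo $\lambda^n$, then $\tau(u)/u$ is congruent to $1$ modulo $\lambda^{n+1}$. Iterating, and evaluating at the origin, we see that every $u\in C^2(O_L)$ satisfies
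\begin{equation}\label{E:diff}
u(D_1^iD_2^j)\equiv1\pmod{\lambda^{i+j}}\qquad(i,j\ge0).
\end{equation}

Conversely, suppose that $u\in\Hom(X,O_L^\times)$ satisfies \eqref{E:diff} for $0\le i,j<p$. We show that $u\in C^2(O_L)$. Taking products of the functions above, we find $b_i\in\A_{O_L}$ ($0\le i<p$) which vanishes at $0,P,\dots,(i-1)P$ and equals $\lambda^i$ at $iP$. Divide $u$ by a constant so that $u(0,0)=1$, and run through the other pairs $(i,j)$ in lexicographic order. If $u$ equals $1$ at all earlier points, then $u(iP,jP)=u(D_1^iD_2^j)=1+c\lambda^{i+j}$ with $c\in O_L$. The element $1+c\,b_i\otimes b_j$ of the local ring $\B_{O_L}$ is a unit. Dividing $u$ by it preserves the congruences and the earlier values, and makes $u(iP,jP)=1$. We end with $u=1$, as required.

If $u\in C^2(O_L)$, then \eqref{E:diff} for $u$ implies \eqref{E:diff} for $u\circ f_P$ in the range $0\le i,j<p$. Hence $u\circ f_P\in C^2(O_L)$.
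\end{proof}

\subsection{The classical case}
Let $\Gamma$ be any finite abelian group, viewed as a constant group scheme. For a number field $E$, the group $W(O_E,\Gamma)$ is the quotient of $\PPic(O_E[\Gamma])$ by the classes of the rings of integers of the $\Gamma$-Galois algebras over $E$ that are unramified at all finite places.

\begin{theorem}\label{T:constant}
\textup{(i)} If the exponent of $\Gamma$ is squarefree, then $W(S,\Gamma)=0$ for every scheme $S$.

\textup{(ii)} Otherwise, for every number field $F$, the order of $W(O_E,\Gamma)$ is unbounded as $E$ runs over the finite extensions of $F$.
\end{theorem}

For $F=\Q$, part (ii) follows from Theorem \ref{T:galois}. When $F$ contains enough roots of unity that theorem gives no information, and we need an integral obstruction.

Let $N=pq$ be a power of $p$ with $q>1$. Let $\zeta$ be a primitive $N$-th root of unity, and put
\[
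\eta=\zeta^q,\qquad\cO=\Z[\eta],\qquad\lambda=\eta^{-1}-1.
\]
Let $M=\Z/N\Z$, and write $\langle x\rangle$ for the least non-negative representative of $x\in M$. The \emph{carry} is the function $\kappa(x,y)=(\langle x\rangle+\langle y\rangle-\langle x+y\rangle)/N$. We extend functions on a group linearly to its group ring.

\begin{lemma}\label{L:carry}
Suppose that $\Xi\in\cO[M\times M]$ satisfies $\theta(\Xi)\in N\lambda\Z[\zeta]$ for every character $\theta$ of $M\times M$. Then $\kappa(\Xi)\in\lambda\cO$.
\end{lemma}

\begin{proof}
Put $B=qM\times qM$. Write $\Xi=\sum_{0\le i,j<q}[i,j]\,\Xi_{ij}$ with $\Xi_{ij}\in\cO[B]$, and put $\Xi'=\sum_{i,j}\Xi_{ij}$. We first show that, for every character $\chi$ of $B$,
\begin{equation}\label{E:div}
\chi(\Xi_{ij})\in p\lambda\cO,\qquad\chi(\Xi')\in p\lambda^2\cO.
\end{equation}

Suppose that $\chi\ne1$. By orthogonality,
\begin{equation}\label{E:orth}
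q^2\chi(\Xi_{ij})=\sum_\theta\theta(i,j)^{-1}\theta(\Xi),
\end{equation}
where $\theta$ runs over the extensions of $\chi$ to $M\times M$. These all have order $N$, so $\Gal(\Q(\zeta)/\Q(\eta))$ permutes them freely. The right side is thus a sum of traces of elements of $N\lambda\Z[\zeta]$. The trace of $\Z[\zeta]$ is $q\cO$, and this gives the first inclusion.

For the second, sum \eqref{E:orth} over $i$ and $j$. The coefficient of $\theta(\Xi)$ becomes a product of two sums $1+w+\dots+w^{q-1}$ with $w^N=1$. Each such sum is $0$, $q$, or a unit times $(1-\zeta)^{q-1}$. Now $\lambda$ divides $q$, and $\lambda$ is a unit times $(1-\zeta)^q$. Since $2(q-1)\ge q$, the coefficient is divisible by $\lambda$. The same argument with traces gives the second inclusion.

For $\chi=1$, the second inclusion holds because $\chi(\Xi')$ is the augmentation of $\Xi$, and $p\lambda$ divides $N$. The first follows from the case $\chi\ne1$, because $\sum_\chi\chi(\Xi_{ij})\in p^2\cO$. This proves \eqref{E:div}.

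For $0\le x,y<p$, let $\beta(qx,qy)$ be $1$ if $x+y=p-1$, and $0$ otherwise. Then $\kappa(i+qx,j+qy)-\kappa(qx,qy)$ equals $\beta(qx,qy)$ if $i+j\ge q$, and is zero otherwise. Hence
\[
\kappa(\Xi)=\kappa(\Xi')+\sum_{i+j\ge q}\beta(\Xi_{ij}).
\]
The function $p\beta(qx,qy)=\sum_{w^p=1}w^{x+y+1}$ is an $\cO$-linear combination of characters of $B$. The function on $\Z/p\Z$ given by the least non-negative residue has Fourier coefficients $(p-1)/2$ and $1/(w-1)$, where $w^p=1$ and $w\ne1$. These lie in $\lambda^{-1}\cO$. So the restriction of $p\lambda\kappa$ to $B$ is also an $\cO$-linear combination of characters. The lemma now follows from \eqref{E:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:constant}]
Part (i) follows from \eqref{E:add} and Theorem \ref{T:prime}, with $R=\Z$. For (ii), by \eqref{E:add} and Theorem \ref{T:main}, it suffices to show that (d) fails over $O_F$ when $G=\Z/N\Z$ with $N$ as above. In this case $H=\mu_N$. We identify $M$ with $\Z/N\Z$. The characters of $M\times M$ form an $R^c$-basis of $\B_{R^c}$.

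Suppose that (d) holds, and let $s$ be as in Lemma \ref{L:lattice}. The differential of the projection onto $Z^2$ is the additive map $t\mapsto t\circ s\partial$ on $\Hom(X,F^c)$. It preserves $\B_{R^c}$, which is the Lie algebra of $C^2$ over $R^c$. Put
\[
y=\lambda\sum_{x\in M}\eta^{-x}[x]\in\cO[M].
\]
Since $\lambda\sum_x\langle x\rangle\eta^{-x}=N$, the element $y$ lies in $Y\otimes\cO$. Put $\Xi=s(y)$. As $\partial\Xi=y$, the same identity gives $\kappa(\Xi)=-1$.

Let $\theta$ be a character of $M\times M$, and extend $\theta\circ s$ to an additive map $g:\Z[M]\to F^c$. The function $g\circ\partial$, which sends $(x,x')$ to $g(x+x')-g(x)-g(x')$, lies in $\B_{R^c}$. The coefficient in it of the character $(x,x')\mapsto\eta^{x+x'}$ is
\[
\frac1N\sum_{x\in M}\eta^{-x}g(x)=\frac{g(y)}{N\lambda}=\frac{\theta(\Xi)}{N\lambda}.
\]
This number is therefore an algebraic integer. Lemma \ref{L:carry} now gives $\kappa(\Xi)\in\lambda\cO$, which contradicts $\kappa(\Xi)=-1$.
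\end{proof}

\end{document}
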